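# Exact ordering threshold and finite-$N$ fluctuations of sigmoid-coupled Langevin models subjected to multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $N$ linear Langevin units with additive and multiplicative noises and a sigmoid coupling $K\ge0$. Hasegawa [arXiv:cond-mat/0603115] treated this model by the augmented moment method (AMM), a weak-noise approximation which predicts that the fluctuations diverge at $K=\lambda-\alpha^2$. We replace the moment closure by a scalar equation with a proved error bound, valid at every noise strength for which the fluctuations are finite. The predicted divergence does not occur. There is instead a continuous ordering transition at an explicit coupling $K_c>\lambda-\alpha^2/2$. The stationary global fluctuation is of order $N^{-1}$ below $K_c$, $N^{-1/2}$ at $K_c$ and $1$ above it. In each case we obtain the exact coefficient and the limiting distribution. Below $K_c$, the response to any bounded input is determined with an error $O(N^{-1/2})$, uniformly in time.

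## 1. INTRODUCTION

The Fokker-Planck equation (FPE) of many coupled Langevin units can rarely be solved, and one looks for a description by a few quantities. The AMM [1,2] uses three: the mean $\mu$, the local fluctuation $\gamma$ and the global fluctuation $\rho$. In Ref. [3], Hasegawa applied it to units with relaxation rate $\lambda$, multiplicative noise $\alpha$ and additive noise $\beta$, joined by diffusive or sigmoid couplings. For linear units with diffusive coupling, the first and second moments obey closed equations. For sigmoid coupling they do not. The AMM then gives, without input,

$$\rho_{\rm AMM}=\frac{\beta^2}{2N(\lambda-\alpha^2-K)},\tag{1}$$

with the stability condition $K<\lambda-\alpha^2$. It comes with no error estimate.

Rigorous results are available for related systems.

(1) For sigmoid networks with additive noise, the $N=\infty$ limit is Gaussian, and Touboul, Hermann and Faugeras [4] located its pitchfork bifurcation. Gaussian fluctuations of mean-field diffusions have been controlled uniformly in time in a stable regime away from phase transitions [5].

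(2) Quartic critical fluctuations go back to Ellis and Newman [6] and, for diffusions, to Dawson [7]. In both cases the stationary state is an explicit Gibbs measure. Critical fluctuations without detailed balance have been derived for certain spin and reaction-diffusion models [8,9].

(3) Building on the theory of monotone flows [10], Benaïm and Hirsch [11] showed that weak noise selects stable equilibria of finite-dimensional cooperative systems. Monotone methods have also been applied to the $N=\infty$ equations [12].

The present model has power-law tails and does not satisfy detailed balance. As far as we know, its stationary fluctuations have not been determined beyond the AMM.

This paper determines their large-$N$ behavior for all $K\ge0$, taking the long-time limit first. In Section 2 we derive a closed equation for the mean output and state the results. They are proved in Section 3 and compared with the AMM in Section 4. Section 5 concludes.

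## 2. RESPONSE-FUNCTIONAL METHOD

### 2.1 The Langevin model

The sigmoid-coupled model of Ref. [3] is, in the Stratonovich representation,

$$dx_i=[-\lambda x_i+h_i+I(t)]\,dt+\alpha x_i\circ dW_i+\beta\,dB_i,\tag{2}$$

$$h_i=\frac{K}{N-1}\sum_{j\ne i}H(x_j),\qquad H(x)=\frac{x}{\sqrt{x^2+1}}.\tag{3}$$

Here $\lambda,\beta>0$, $\alpha,K\ge0$, $N\ge2$, and $W_i,B_i$ are independent Brownian motions. The proofs use only that $H$ is smooth and odd, that $|H|\le1$ and $0<H'\le1$, and that $H''$ is bounded and negative for $x>0$. They therefore cover $\tanh x$ as well.

Put

$$a=\lambda-\alpha^2/2,\qquad \delta=\lambda-\alpha^2,\qquad \sigma(x)^2=\alpha^2x^2+\beta^2.$$

The Ito form of Eq. (2) is $dx_i=(-ax_i+h_i+I)dt+\sigma(x_i)dw_i$.

For $I=0$ there is a unique stationary state, because the noise is nondegenerate and $\sum_i(1+x_i^2)^r$ is a Lyapunov function for small $r>0$. This state is symmetric under $x\to-x$. The system is taken to be stationary for $t\le0$, and the input is bounded and vanishes for $t<0$.

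We write $\overline f=N^{-1}\sum_if(x_i)$ and define

$$X=\overline x,\quad m=\overline H,\quad \mu=\langle X\rangle,\quad \gamma=\langle(x_i-\mu)^2\rangle,\quad \rho=\langle(X-\mu)^2\rangle.$$

Equation (3) gives

$$N^{-1}\sum_ih_i=Km,\qquad |h_i-Km|\le\frac{2K}{N-1}.\tag{4}$$

Let $\|Y\|_p=\langle|Y|^p\rangle^{1/p}$. For a random variable, $Y=O(N^{-r})$ means $\|Y\|_p\le C_pN^{-r}$ for every finite $p$, uniformly in time. The symbols $O_2$ and $o_2$ refer to $p=2$ only. We also write $(R*h)(t)=\int_0^\infty R(s)h(t-s)ds$ and $e_a(s)=e^{-as}$.

### 2.2 Response of a single unit

A unit driven since $t=-\infty$ by a bounded field $h$ has the position

$$x[h](t)=u(t)+\int_0^\infty\Phi(s)h(t-s)\,ds,\qquad \Phi(s)=e^{-\lambda s+\alpha[W(t)-W(t-s)]},\tag{5}$$

where $u$ is the stationary solution without field. This variation-of-constants formula holds path by path, so $x_i=x_i[h_i+I]$. We abbreviate the integral as $\int\Phi h$ and put

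$$A=\int_0^\infty\Phi\,ds,\qquad V=\beta^2\int_0^\infty\Phi^2ds.$$

Given $W$, the variable $u(t)$ is Gaussian with mean zero and variance $V$.

For constant $h$, the density of $x[h]$ is the known stationary solution of the FPE [3],

$$\pi_h(x)\propto\sigma(x)^{-2\lambda/\alpha^2-1}e^{h\Theta(x)},\qquad \Theta(x)=\frac{2}{\alpha\beta}\arctan\frac{\alpha x}{\beta},\tag{6}$$

with its Gaussian limit understood for $\alpha=0$. We write $\pi_h(f)=\int f\pi_h\,dx$.

For $I=0$ we have $x_i[-K]\le x_i\le x_i[K]$. The bounding variables are independent for different $i$ and have the tails of Eq. (6). Hence, for every $N$ and $K$, **$\gamma$ and $\rho$ are finite if and only if $\alpha^2<\lambda$.** We assume this from now on. Both $\langle\Phi(s)\rangle=e^{-as}$ and $\|\Phi(s)\|_2=e^{-\delta s}$ then decay.

Let $\mathsf E$ denote the average over the noises of one auxiliary unit, independent of the ensemble. We define the response functionals

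$$\mathcal F_f[h](t)=\mathsf E f(x[h](t)),\qquad \mathcal F=\mathcal F_H.$$

Averaging first over the additive noise gives

$$\mathcal F[h]=\mathsf E\,H_V\Big(\int\Phi h\Big),\qquad H_V(z)=\mathsf E_\zeta H(z+\sqrt V\zeta),\tag{7}$$

where $\zeta$ is a standard Gaussian variable. The function $H_V$ is odd and increasing. If $G_V$ is the centered Gaussian density of variance $V$, then

$$H_V''(z)=\int_0^\infty H''(y)[G_V(z-y)-G_V(z+y)]\,dy<0\qquad(z>0).$$

Gaussian integration by parts also gives $H_V'''(0)=V^{-1/2}\mathsf E_\zeta[\zeta H''(\sqrt V\zeta)]<0$ and $|H_V'''|\le2/V$. Three properties follow.

**(a) Static response.** The function $g(h)=\pi_h(H)=\mathsf EH_V(Ah)$ is smooth, odd, increasing and bounded, and it is strictly concave for $h>0$. Its slope at zero is

$$\chi=\pi_0(H\Theta)=\int_0^\infty R(s)\,ds,\qquad R(s)=\mathsf E[\Phi(s)H'(u(t))].\tag{8}$$

Fatou's lemma, applied to $[\chi h-g(h)]/h^3$, gives $-g'''(0)\ge\mathsf E[A^3|H_V'''(0)|]>0$.

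**(b) Dynamical response.** For $|h|,|\tilde h|\le L$,

$$\mathcal F[\tilde h](t)-\mathcal F[h](t)=\int_0^\infty r(t,s)(\tilde h-h)(t-s)\,ds,\qquad c_Le^{-as}\le r(t,s)\le R(s)<e^{-as},\tag{9}$$

with $c_L>0$. Indeed, $r$ is the average of $\mathsf E[\Phi(s)H_V'(\int\Phi k)]$ over fields $k$ on the segment from $h$ to $\tilde h$. The upper bounds follow from $H_V'\le H_V'(0)<1$.

For the lower bound, take $e^{as}\Phi(s)$ as a probability density. By the Cameron-Martin formula, this multiplies $\Phi(s')$ by $e^{\alpha^2\min(s,s')}\le e^{\alpha^2s'}$. Let $A_*,V_*$ be $A,V$ with $\lambda$ replaced by $\delta$. They are finite almost surely, because $\delta>0$. We may therefore take $c_L=\mathsf EH'(\sqrt{V_*}|\zeta|+LA_*)$.

**(c) Nonlinear remainder.** Hölder's inequality gives

$$\Big|\int\Phi h\Big|^3\le\frac V{\beta^2}\Big(\int\Phi^{1/2}|h|^{3/2}\Big)^2.$$

The factor $V$ cancels against the bound $|H_V(z)-H_V'(0)z|\le|z|^3/(3V)$. For a bounded stationary random field $h$, Minkowski's inequality then yields

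$$\|\mathcal F[h]-R*h\|_p\le\frac{4}{3a^2\beta^2}\|h\|_{3p}^3.\tag{10}$$

No third moment of $x$ is needed.

### 2.3 A closed equation for the mean output

Call $f$ *admissible* if it is Lipschitz and $|f(x)|\le C\ln(2+|x|)$. We claim that, for such $f$,

$$\overline f=\mathcal F_f[Km+I]+O(N^{-1/2}),\qquad\text{in particular}\quad m=\mathcal F[Km+I]+O(N^{-1/2}).\tag{11}$$

The constants are uniform for bounded $K$ and $\sup|I|$.

The field $Km$ depends on all the noises, so we estimate all possible fields at once. By Eq. (4), the error in Eq. (11) is at most

$$\Delta=\sup\Big|\frac1N\sum_if(x_i[I+k+k_i](t))-\mathcal F_f[I+k](t)\Big|,$$

where the supremum is over deterministic fields with $|k|\le K$ and $|k_i|\le2K/(N-1)$.

Dropping the $k_i$ changes $\langle\Delta\rangle$ by $O(1/N)$, since $\langle A\rangle=1/a$. We next symmetrize with independent random signs $\epsilon_i$ and apply the contraction principle [13, Lemma 6.3 and Theorem 4.12]. The latter states that $\langle\sup|\sum\epsilon_if_i(y_i)|\rangle\le2\langle\sup|\sum\epsilon_iy_i|\rangle$ for 1-Lipschitz functions with $f_i(0)=0$, where $(y_i)$ ranges over any bounded set. We apply it to the increments of $f$ from the points $x_i[I](t)$, and obtain

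$$\langle\Delta\rangle\le\frac C{\sqrt N}+4K\,{\rm Lip}(f)\int_0^\infty\Big\|\frac1N\sum_i\epsilon_i\Phi_i(s)\Big\|_2ds=\frac{C+4K\,{\rm Lip}(f)/\delta}{\sqrt N}.$$

Resampling the noises of unit $i$ changes $\Delta$ by at most $(F_i+F_i')/N$. Here $F_i=C\ln(2+|u_i|+CA_i)$ has all moments, and $F_i'$ is an independent copy. Burkholder's inequality, for the martingale that reveals the units one at a time, gives $\Delta-\langle\Delta\rangle=O(N^{-1/2})$. This proves Eq. (11).

For $f=H$ and $|I|\le1$ there is also an exponential estimate. For every $\varepsilon>0$, every $N\ge N_0(\varepsilon)$ and every $n$,

$$P\Big(\sup_{n\le t\le n+1}|m-\mathcal F[Km+I]|>\varepsilon\Big)\le e^{-N\varepsilon^2/8}.\tag{12}$$

To see this, absorb $I$ into $k$, so that $|k|\le K+1$, and include $t$ in the supremum defining $\Delta$. With the weak-* topology on $k$, the pairs $(t,k)$ form a compact metric space. On it, $H(x[k](t))$ is bounded and continuous. The law of large numbers for random continuous functions gives $\langle\Delta\rangle\to0$, the $k_i$ being negligible by dominated convergence. Resampling one unit changes $\Delta$ by at most $2/N$. McDiarmid's inequality [14] then gives $P(\Delta>\langle\Delta\rangle+y)\le e^{-Ny^2/2}$, and Eq. (12) follows. The same compactness shows that the functions $\mathcal F[k]$ are equicontinuous in $t$.

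Finally, Ito's formula, Eq. (4) and the uniform bound on $\langle x_i^2\rangle$ relate $m$ to the quantities of the AMM:

$$X=e_a*(Km+I)+O_2(N^{-1/2}),\tag{13}$$

$$\frac{d\langle x_i^2\rangle}{dt}=-2\delta\langle x_i^2\rangle+2\langle X(Km+I)\rangle+\beta^2+O(1/N).\tag{14}$$

### 2.4 Weak, critical and strong couplings

Define $\gamma_0=\beta^2/(2\delta)$ and

$$K_c=\frac1\chi=\left[\frac{2}{\alpha\beta}\int H(x)\arctan\Big(\frac{\alpha x}{\beta}\Big)\pi_0(x)\,dx\right]^{-1}.\tag{15}$$

Let $\psi$ be the odd function with $\psi'(x)=2[\sigma^2\pi_0(x)]^{-1}\int_x^\infty H\pi_0\,dy$. We introduce three positive constants, all given by quadratures:

$$\tau=K_c\,\pi_0(\psi\Theta),\qquad D=\tfrac12\pi_0(\sigma^2\psi'^2),\qquad \kappa=-\tfrac16K_c^3g'''(0).$$

Here $g'''(0)=\pi_0(H\Theta^3)-3\chi\,\pi_0(\Theta^2)$.

**The following statements hold for all $\beta>0$ and $\alpha^2<\lambda$.** Items (i)–(iii) concern the stationary state with $I=0$, in which $\mu=0$, as $N\to\infty$.

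**(i) Weak coupling.** For $K<K_c$, $\sqrt NX$ converges in law to a centered Gaussian of variance $v(K)$. Moreover $\gamma\to\gamma_0$ and $N\rho\to v(K)$, where

$$v(K)=\gamma_0+2\pi_0(xH)\int_0^\infty\Lambda(s)e^{-as}ds+\int_0^\infty\!\!\int_0^\infty\Lambda(s)\Lambda(s')C_H(s-s')\,ds\,ds'.\tag{16}$$

Here $\Lambda=Ke_a*\sum_{n\ge0}(KR)^{*n}$ and $C_H(s)=\langle H(u(s))H(u(0))\rangle$ are determined by one uncoupled unit. The function $v$ is strictly increasing.

**(ii) Critical coupling.** Let $K=K_c(1+b/\sqrt N)$ with $b$ a fixed real number. The process $(a/K_c)N^{1/4}X(\sqrt N\,t)$ converges in finite-dimensional distributions to the stationary solution of

$$\tau\,dz=(bz-\kappa z^3)\,dt+\sqrt{2D}\,dw,\tag{17}$$

whose density is

$$P(z)\propto\exp\Big[\frac\tau D\Big(\frac{bz^2}2-\frac{\kappa z^4}4\Big)\Big].\tag{18}$$

Moreover $\gamma\to\gamma_0$ and $\sqrt N\rho\to(K_c/a)^2\langle z^2\rangle$. At $K=K_c$ this reads

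$$\rho\sim\frac{2\,\Gamma(3/4)}{\Gamma(1/4)}\Big(\frac{K_c}a\Big)^2\sqrt{\frac{D}{\kappa\tau N}}.\tag{19}$$

**(iii) Strong coupling.** For $K>K_c$, let $m_*$ be the unique positive root of $m_*=g(Km_*)$, and let $\mu_*=Km_*/a$. The law of $X$ converges to the law with weight $1/2$ at each of $\pm\mu_*$, and

$$\rho\to\mu_*^2,\qquad \gamma\to\frac{\beta^2+2a\mu_*^2}{2\delta}.\tag{20}$$

For some $c>0$, the sign of $m$ stays constant during $0\le t\le e^{cN}$ with probability tending to one.

**(iv) Response to an input.** For $K<K_c$ and any bounded input, the equations

$$m_\infty=\mathcal F[Km_\infty+I],\qquad \dot\mu_\infty=-a\mu_\infty+Km_\infty+I,\qquad \dot\gamma_\infty=-2\delta\gamma_\infty+\alpha^2\mu_\infty^2+\beta^2\tag{21}$$

have a unique solution bounded on the whole time axis. For every $N\ge2$,

$$\sup_t\big(\|X-\mu_\infty\|_2+|\gamma-\gamma_\infty|\big)\le\frac{C}{(1-K/K_c)\sqrt N},\tag{22}$$

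where $C$ depends only on $\lambda,\alpha,\beta$ and $\sup|I|$.

## 3. DERIVATION OF THE RESULTS

### 3.1 Stationary property

We set $I=0$ and begin with an inequality valid for all $K$. On the positive axis, $H_V$ lies below each of its tangents, and these have nonnegative slope and intercept. Hence $\|H_V(|Y|)\|_p\le H_V(\|Y\|_p)$ for fixed $V$. By Eq. (7), Minkowski's inequality and stationarity,

$$\|\mathcal F[Km]\|_p\le\mathsf EH_V(KA\|m\|_p)=g(K\|m\|_p).$$

Equation (11) then gives

$$\|m\|_p\le g(K\|m\|_p)+C_pN^{-1/2}.\tag{23}$$

#### 3.1.1 Weak coupling ($K<K_c$)

Since $g(h)\le\chi h$ for $h\ge0$, Eq. (23) gives $m=O(N^{-1/2})$. The same bound holds for $h_i$.

Choose $2<q'<q\le4$ with $q\alpha^2<2\lambda$. Then $\|\Phi(s)\|_q$ decays exponentially. By Hölder's inequality, $d_i=x_i-u_i=\int\Phi_ih_i$ satisfies $\|d_i\|_{q'}\le CN^{-1/2}$. Therefore

$$|H(x_i)-H(u_i)-H'(u_i)d_i|\le C|d_i|^{q'/2}=o_2(N^{-1/2}).$$

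The Marcinkiewicz-Zygmund inequality for independent variables gives

$$\Big\|\frac1N\sum_i\Phi_i(s)H'(u_i)-R(s)\Big\|_q\le\frac{C\|\Phi(s)\|_q}{\sqrt N}.$$

By Hölder's inequality and Eq. (4), it follows that $N^{-1}\sum_iH'(u_i)d_i=KR*m+O_2(1/N)$. In the same way, $N^{-1}\sum_id_i=Ke_a*m+O_2(1/N)$. Thus

$$m=\frac1N\sum_iH(u_i)+KR*m+o_2(N^{-1/2}),\qquad X=\frac1N\sum_iu_i+Ke_a*m+O_2(1/N).$$

As $K\int R<1$, the first equation can be solved by iteration. This yields

$$X=\frac1N\sum_i\big[u_i+\Lambda*H(u_i)\big]+o_2(N^{-1/2}).$$

The summands are independent, identically distributed and centered. Their variance is $v(K)$, because $\langle u^2\rangle=\gamma_0$ and $\langle u(t)H(u(t-s))\rangle=e^{-as}\pi_0(xH)$. The central-limit theorem and Eq. (14) give the limits in (i).

The one-dimensional diffusion $u$ is reversible, so $C_H\ge0$. Since $\Lambda$ increases strictly with $K$, so does $v$.

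#### 3.1.2 Critical coupling

By property (a), $g(Ky)\le K\chi y-cy^3$ for $0\le y\le1$ and $K$ near $K_c$, with $c>0$. Equation (23) therefore gives the preliminary bound

$$m=O(N^{-1/6}).\tag{24}$$

*Local equilibrium.* By Eqs. (10), (11) and (24), $m=K_cR*m+e$ with $e=O(N^{-1/2})$. Put $U(s)=K_c\int_s^\infty R$. Since $U(0)=1$, we have $d(U*m)/dt=e$.

By Eq. (9), there is $c'>0$ such that $Q=K_cR-c'U\ge0$, and clearly $\int Q<1$. Taking increments in $m=c'U*m+Q*m+e$ and using stationarity, we get

$$\|m(t+s)-m(t)\|_p\le\frac{(c's+2)\|e\|_p}{1-\int Q}\le\frac{C_p(1+s)}{\sqrt N}.\tag{25}$$

Now $|\mathcal F_f[h]-\mathcal F_f[\tilde h]|\le{\rm Lip}(f)\,e_a*|h-\tilde h|$. We may thus replace the field in Eq. (11) by its present value. For admissible $f$, and with $h=Km(t)$,

$$\overline f=\pi_h(f)+O(N^{-1/2}),\qquad X=h/a+O_2(N^{-1/2}).\tag{26}$$

The second relation follows from Eqs. (13) and (25).

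*Auxiliary functions.* Let $\mathcal L=-ax\,\partial_x+\frac12\sigma^2\partial_x^2$. For bounded continuous $f$ with $\pi_0(f)=0$, the equation $\mathcal L\psi_f=-f$ is solved by

$$\psi_f'=\frac2{\sigma^2\pi_0}\int_x^\infty f\pi_0\,dy.$$

The identity $\int_x^\infty y\pi_0\,dy=\sigma^2\pi_0/(2a)$ gives $|x\psi_f'|\le\sup|f|/a$. The differential equation then shows that $\sigma^2\psi_f''$ is bounded. Hence $\sigma\psi_f'$ is bounded, and $\psi_f$, $\psi_f'$ and $\sigma^2\psi_f'^2$ are admissible. Stationarity of $\pi_h$ gives $\pi_h(f)=h\,\pi_h(\psi_f')$.

For $f=H$ we recover $\psi$ and find $\pi_0(\psi')=\chi$. We may therefore take $f=\psi'-\chi$. Let $\varphi$ be the corresponding even solution with $\pi_0(\varphi)=0$. Using the stationarity relation twice gives

$$g(h)=\chi h+h^2\pi_h(\varphi').\tag{27}$$

Put $\tau_0=\tau/K_c$. Equations (24) and (26), together with parity, give

$$\overline\psi=\tau_0h+O(N^{-1/2}),\qquad \overline\varphi=O(N^{-1/3}),\qquad \overline{\psi'}-\chi=O(N^{-1/3}),$$

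$$\overline{\varphi'}=\pi_h(\varphi')+O(N^{-1/2})=O(N^{-1/6}).$$

*The slow variable.* By Ito's formula and Eq. (4), the drifts of $\overline\psi$ and $\overline\varphi$ are, up to $O(1/N)$,

$$\chi h-m+h(\overline{\psi'}-\chi)\qquad\text{and}\qquad-(\overline{\psi'}-\chi)+h\,\overline{\varphi'},$$

respectively. The first is $O(N^{-1/2})$. Following the corrector method [7,15], we cancel its fluctuating part by setting

$$Y=\overline\psi+\overline\psi\,\overline\varphi/\tau_0=\tau m+O(N^{-1/2}).$$

In the drift of $Y$, the Ito cross term is $O(1/N)$, and $\overline\varphi$ times the drift of $\overline\psi$ is $O(N^{-5/6})$. The drift of $Y$ is therefore

$$\chi h-m+\Big(h-\frac{\overline\psi}{\tau_0}\Big)(\overline{\psi'}-\chi)+\frac{\overline\psi}{\tau_0}\,h\,\overline{\varphi'}+O(N^{-5/6}).$$

The first product is $O(N^{-5/6})$, and the second is $h^2\pi_h(\varphi')+O(N^{-5/6})$. By Eq. (27), the drift equals

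$$g(Km)-m+O(N^{-5/6})=\frac{b\,m}{\sqrt N}-\kappa m^3+O(N^{-5/6}).$$

The quadratic variation of $Y$ grows at the rate $N^{-1}[\overline{\sigma^2\psi'^2}+O(N^{-1/6})]=N^{-1}[2D+O(N^{-1/6})]$. Consequently $z_N(t)=N^{1/4}Y(\sqrt Nt)/\tau$ obeys

$$\tau\,dz_N=[bz_N-\kappa z_N^3+O(N^{-1/12})]\,dt+[2D+O(N^{-1/6})]^{1/2}dw.\tag{28}$$

*Passage to the limit.* The process $z_N$ is stationary and has all moments. The identity $d\langle z_N^2\rangle/dt=0$ and Eq. (28) bound $\langle z_N^4\rangle$ uniformly in $N$. The identities $d\langle f(z_N)\rangle/dt=0$, for smooth $f$ of compact support, show that every limit law solves the stationary FPE of Eq. (17). Its only probability solution is Eq. (18). So $z_N(0)$ converges in law, and its second moment converges too.

Let $\tilde z$ solve Eq. (17) with the same $w$ and $\tilde z(0)=z_N(0)$. As $-z^3$ is decreasing,

$$\frac d{dt}\langle(z_N-\tilde z)^2\rangle\le C\langle(z_N-\tilde z)^2\rangle+o(1).$$

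Gronwall's inequality gives convergence of the finite-dimensional distributions. By Eq. (26), $(a/K_c)N^{1/4}X(\sqrt Nt)=z_N(t)+o_2(1)$. Together with Eq. (14), this proves (ii).

#### 3.1.3 Strong coupling ($K>K_c$)

Property (a) gives the existence and uniqueness of $m_*$. Let $\mathcal T$ be the set of solutions $y:\mathbb R\to[-1,1]$ of $y=\mathcal F[Ky]$. It is compact under locally uniform convergence.

By Eq. (12) and equicontinuity, the laws of the paths $m(\cdot)$ are tight. Every limit is a shift-invariant law on $\mathcal T$. By Poincaré's theorem, almost every $y$ is *recurrent*, meaning that $y(\cdot+t_n)\to y$ for some $t_n\to\infty$. A recurrent function which converges as $t\to\infty$ is constant.

We must exclude $y\equiv0$ and all oscillating solutions. The strategy is that of Refs. [10,11], carried out here for an equation with infinite memory.

*Step 1: trapping.* Let $0<\theta<m_*$, so that $g(K\theta)>\theta$. By Eq. (9), there are $T_\theta,\varepsilon>0$ such that, for any $|y|\le1$,

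$$y\ge\theta\ \text{ on }[t-T_\theta,t]\quad\Longrightarrow\quad\mathcal F[Ky](t)>\theta+\varepsilon.\tag{29}$$

After such a window, a continuous $y$ stays at or above $\theta$ for as long as $y\ge\mathcal F[Ky]-\varepsilon$. Suppose that $y=\mathcal F[Ky]$ from then on. Its lower and upper limits satisfy $y_-\ge g(Ky_-)$ and $y_+\le g(Ky_+)$, with $y_-\ge\theta$. Hence $y\to m_*$.

*Step 2: effect of a small pulse.* For $y\in\mathcal T$ and $0<\eta\le1$, let $y^\eta$ agree with $y$ for $t\le0$ and solve

$$y^\eta=\mathcal F[Ky^\eta+\eta1_{[0,1]}].$$

By Eq. (9) and Picard iteration, $y^\eta$ exists, is unique, depends continuously on $y$ and satisfies $y^\eta\ge y$. We claim that

$$y\text{ recurrent and }y\not\equiv\pm m_*\quad\Longrightarrow\quad y^\eta(t)\to m_*.\tag{30}$$

Consider first a nonnegative solution, with or without the pulse, which is not identically zero. By Eq. (9) it is eventually positive. Choose $T$ with $K\int_0^TR>1$. For small $\theta$, the solution exceeds $\theta$ on some window of length $T$, and $\mathcal F[K\theta1_{[t-T,t]}](t)>\theta$. The solution therefore never falls below $\theta$ again, and it tends to $m_*$ by Step 1.

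This proves Eq. (30) for $y\equiv0$. By symmetry, it also shows that every recurrent $y$ other than $0$ and $\pm m_*$ takes both signs.

For those $y$ we need a comparison principle. Let $y_2\in\mathcal T$, and let $y_1=\mathcal F[k]$ with $|k|\le K+1$ and $k=Ky_1$ for $t>t_1$. Let $d_\pm$ be the positive and negative parts of $k-Ky_2$. By Eq. (9),

$$y_1(t)-y_2(t)\ge e^{-at}M(t),\qquad M(t)=\int_{-\infty}^te^{as}[c_{K+1}d_+(s)-d_-(s)]\,ds.$$

If $M(t_1)>0$, then $M$ increases after $t_1$, and $y_1>y_2$ for all $t\ge t_1$. The condition $M(t_1)>0$ survives small time shifts of $y_2$. Therefore, if $k\ge Ky_2$ up to time $t_1$, strictly on some interval, there is $s_0>0$ such that

$$y_1(t)\ge y_2(t+s)\qquad(t\ge t_1,\ |s|\le s_0).\tag{31}$$

Now let $y$ be recurrent and take both signs. Let $\Omega$ be the set of $\tilde y$ such that $(y^\eta(\cdot+t_n),y(\cdot+t_n))\to(\tilde y,y)$ for some $t_n\to\infty$. It is a nonempty compact subset of $\mathcal T$. Define

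$$\ell(\tilde y)=\sup\{\ell:\ \tilde y\ge y(\cdot+s)\text{ for all }0\le s\le\ell\}.$$

Equation (31), with $y_1=y^\eta$ and $y_2=y$, shows that $\ell>0$ on $\Omega$. Being upper semicontinuous, $\ell$ attains its maximum $\ell_*\in(0,\infty]$ at some $\tilde y$.

Suppose that $\ell_*$ is finite. If $\tilde y\equiv y(\cdot+\ell_*)$, then $y$ is nondecreasing and hence constant, which is excluded. Otherwise Eq. (31) applies to $y_1=\tilde y$ and $y_2=y(\cdot+\ell_*)$. It gives $\tilde y(t)\ge y(t+s)$ for large $t$ and $0\le s\le\ell_*+s_0$. Shift along the recurrence times of $y$ and take a subsequential limit. The set of limit points of the shifted pair $(y^\eta,y)$ is closed and shift-invariant, so we obtain an element of $\Omega$ with $\ell>\ell_*$. This is a contradiction.

Thus $\ell_*=\infty$, and recurrence gives $\tilde y\ge\sup y>0$. So $y^\eta$ exceeds a positive constant on arbitrarily long windows, and Step 1 proves Eq. (30).

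*Step 3: balance of probability.* Fix $\theta=m_*/2$, with $T_\theta$ and $\varepsilon$ as in Eq. (29). Let $E_t$ be the event that $m\ge\theta$ on $[t-T_\theta,t]$. Stationarity, Step 1 and Eq. (12) give, for every positive integer $T$ and $N\ge N_0(\varepsilon)$,

$$P(E_T\setminus E_0)=P(E_0\setminus E_T)\le Te^{-N\varepsilon^2/8}.\tag{32}$$

Suppose that, along some subsequence, the limit law gives positive weight to solutions other than $\pm m_*$. Such recurrent solutions have $\min_{[-T_\theta,0]}y<\theta$, by Step 1. Choose $0<\eta\le1$ with $\eta^2/\beta^2<\varepsilon^2/8$. By Eq. (30), there is a fixed $T$ for which a set of these solutions with positive weight satisfies $\min_{[T-T_\theta,T]}y^\eta>\theta$.

Let $P_\eta$ be the law of the ensemble with input $\eta1_{[0,1]}$. Its history before time zero is unchanged. By Eq. (12) and uniqueness, $m$ converges under $P_\eta$ in law to $y^\eta$. The two strict inequalities above define an open set of paths, so $P_\eta(E_T\setminus E_0)\ge p_0>0$ for large $N$ in the subsequence.

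The pulse amounts to a drift $\eta/\beta$ in each $B_i$ for unit time. Girsanov's formula gives $\langle(dP_\eta/dP)^2\rangle=e^{N\eta^2/\beta^2}$. By the Cauchy-Schwarz inequality,

$$P(E_T\setminus E_0)\ge p_0^2\,e^{-N\eta^2/\beta^2},$$

which contradicts Eq. (32).

Every limit law is therefore carried by $\pm m_*$, with equal weights by symmetry. Equations (13) and (14) give the law of $X$ and Eq. (20). Finally, $E_0$ or its mirror image holds with probability tending to one. Step 1 and Eq. (12) then keep the sign of $m$ fixed up to time $e^{N\varepsilon^2/16}$, again with probability tending to one. This proves (iii).

### 3.2 Dynamical property

By Eq. (9), $|\mathcal F[h]-\mathcal F[\tilde h]|\le R*|h-\tilde h|$ for fields of any size or sign. For $K<K_c$, the map $y\mapsto\mathcal F[Ky+I]$ is thus a contraction in the supremum norm. This gives the existence and uniqueness of $m_\infty$, and hence of $\mu_\infty$ and $\gamma_\infty$. Equation (11) yields

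$$\sup_t\|m-m_\infty\|_2\le\frac K{K_c}\sup_t\|m-m_\infty\|_2+\frac C{\sqrt N}.$$

With Eq. (13), this proves the bound on $X$ in Eq. (22).

By Eq. (21), the function $\gamma_\infty+\mu_\infty^2$ obeys Eq. (14) with $\mu_\infty(Km_\infty+I)$ in place of $\langle X(Km+I)\rangle$ and without the error term. Subtracting the two equations and using $\delta>0$ proves the bound on $\gamma$. This completes the proof of (iv).

To evaluate Eq. (21), one needs only the FPE of a single unit in the field $Km_\infty+I$, started from $\pi_0$, with $m_\infty(t)=\int H(x)p(x,t)dx$. Item (i) shows that the order $N^{-1/2}$ in Eq. (22) is optimal. Items (ii) and (iii) show that no such bound holds for $K\ge K_c$, even without input.

## 4. DISCUSSION

We compare these results with those of the AMM.

(a) Equation (1) diverges at $K=\lambda-\alpha^2$. At $\mu=0$ the AMM retains only the slope of $H$, and so it misses the saturation. The true $\rho$ is finite for every $K$. By Eqs. (8) and (9),

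$$K_c>\lambda-\alpha^2/2\ge\lambda-\alpha^2.$$

Even $N\rho$ therefore has a finite limit at the AMM threshold.

(b) The AMM threshold does not depend on $\beta$. Since $u$ is proportional to $\beta$, Eq. (8) shows that $K_c$ increases strictly from $\lambda-\alpha^2/2$ to infinity as $\beta$ goes from zero to infinity. For $\alpha>0$, the two thresholds differ even in the limit of weak additive noise.

(c) For $\alpha=\beta$, Eq. (15) can be evaluated in closed form. Put $x=\tan\omega$ and $\nu=\lambda/\alpha^2$. Then $H=\sin\omega$, $\Theta=2\omega/\alpha^2$ and $\pi_0\,dx\propto\cos^{2\nu-1}\omega\,d\omega$. One integration by parts gives

$$K_c=\lambda\,\frac{\Gamma(\nu)\Gamma(\nu+1)}{\Gamma(\nu+1/2)^2}.$$

For $\lambda=1$ and $\alpha=\beta=1/2$, this is $4096/(1225\pi)\simeq1.06$, against $0.75$ in the AMM.

(d) Reference [3] found that sigmoid coupling raises $\rho$ and leaves $\gamma$ almost unchanged. Item (i) proves this for large $N$ throughout $K<K_c$. Above $K_c$, however, $\gamma$ grows as well, by Eq. (20). The transition is continuous at every admitted noise strength, with $m_*^2\sim(K/K_c-1)/\kappa$.

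For the synchronization ratio $S=(N\rho-\gamma)/[(N-1)\gamma]$ of Ref. [3], items (i)–(iii) give

$$S\sim\begin{cases}[v(K)/\gamma_0-1]\,N^{-1}, & 0<K<K_c,\\[2pt] (K_c/a)^2\langle z^2\rangle\,\gamma_0^{-1}N^{-1/2}, & K=K_c,\\[2pt] 2\delta\mu_*^2/(\beta^2+2a\mu_*^2), & K>K_c.\end{cases}$$

## 5. CONCLUSION

For linear Langevin units with sigmoid coupling, we have replaced the second-moment closure by the controlled equation (11). It gives the exact ordering threshold and the leading large-$N$ behavior of $\gamma$, $\rho$ and the distribution of the global variable, for all $K\ge0$. These results hold on the whole range $\alpha^2<\lambda$ where the fluctuations are finite. Negative coupling, nonlinear relaxation, and diffusive and sigmoid couplings acting together are not treated here.
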